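\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\per}{\operatorname{per}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\title{Sharp bounds for permanents with a separate exponent in each row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all exponents $p_1,\dots,p_n\in[1,\infty]$ for which the permanent of every nonnegative $n\times n$ matrix is at most the product of the $l_{p_i}$ norms of its rows. The condition is that $\sum_{i\in S}1/p_i\ge\log|S|!/\log|S|$ for every set $S$ of at least two rows. For equal exponents this is the conjecture of Caputo, Carlen, Lieb, Loss and Samorodnitsky, proved by Bristiel and Caputo.

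For exponents in $[1,2]$ violating the condition, we find the best multiplicative constant in the inequality whenever it exceeds an absolute threshold. We also prove Samorodnitsky's conjectured common generalization of the $l_p$ bound and the Bregman--Minc inequality.
\end{abstract}

\section{Introduction}
We study how large the permanent
$$\per(A)=\sum_{\sigma\in S_n}\prod_{i=1}^n a_{i\sigma(i)}$$
of a nonnegative matrix can be when the norms of its rows $a_1,\dots,a_n$ are prescribed. It is convenient to use the reciprocals $q_i=1/p_i$ of the exponents. For $q\in[0,1]^n$, let $U(q)$ be the best constant in
$$\per(A)\le U(q)\prod_{i=1}^n\|a_i\|_{1/q_i}.$$

Write $q(S)=\sum_{i\in S}q_i$. The matrix with an all-$1$ block on $S\times S$ and an identity block on the remaining indices shows that
\begin{equation}\label{V}
U(q)\ \ge\ V(q):=\max_{\emptyset\ne S\subseteq[n]}\frac{|S|!}{|S|^{q(S)}}\ \ge\ 1 .
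\end{equation}

Earlier work deals with equal exponents, $q_i=1/p$. In this case Caputo, Carlen, Lieb and Loss (see \cite{CLL}) and Samorodnitsky \cite{Sam} conjectured that $U(q)=\max\{1,n!/n^{n/p}\}$. An equivalent statement is that $U(q)=1$ at the critical exponent $p_c(n)=n\log n/\log n!$. The conjecture was settled in three stages.
\begin{enumerate}
\item For $p\ge2$ it is proved in \cite{CLL}. Other proofs are listed in \cite{Sam}.
\item Samorodnitsky \cite{Sam} proved it for $p\le n-(n-1)\log(n-1)/\log n$, and up to a subexponential factor for all remaining $p$.
\item Bristiel and Caputo \cite{BC} proved it for all $p$, through a sharp entropy inequality on the symmetric group. Theirs is the result closest to ours.
\end{enumerate}

Our main theorem replaces the single critical exponent by the entire region in which $U(q)=1$. Put
$$f(k)=\frac{\log k!}{\log k}\qquad(k\ge2).$$
Call $q\in[0,1]^n$ {\it admissible} if $q(S)\ge f(|S|)$ whenever $|S|\ge2$, that is, if $V(q)=1$. Logarithms are natural, and $H$ denotes Shannon entropy.

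\begin{theorem}\label{main}
For $n\ge2$ and $q\in[0,1]^n$ the following are equivalent.
\begin{enumerate}
\item The vector $q$ is admissible.
\item Every nonnegative $n\times n$ matrix satisfies $\per(A)\le\prod_i\|a_i\|_{1/q_i}$.
\item Every random permutation $\sigma$ of $[n]$ satisfies $H(\sigma)\le\sum_i q_iH(\sigma(i))$.
\end{enumerate}
\end{theorem}

Since $\|a\|_{1/\alpha}\le n^{\alpha-\beta}\|a\|_{1/\beta}$ for $\beta\le\alpha$, and $n^{f(n)}=n!$, we also get a region in which the all-$1$ matrix is optimal.

\begin{corollary}\label{J}
Let $q^0$ be admissible with $q^0([n])=f(n)$. If $0\le q_i\le q_i^0$ for all $i$, then $U(q)=n!/n^{q([n])}$.
\end{corollary}

Here are three special cases. Their admissibility is checked after Lemma~\ref{eps}.
\begin{itemize}
\item The choice $q_i=f(n)/n$ gives the theorem of Bristiel and Caputo, with a new proof.
\item One sequence of exponents works in all dimensions:
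$$\per(A)\le\|a_1\|_2\|a_2\|_2\prod_{k=3}^n\|a_k\|_{p_k},\qquad \frac1{p_k}=f(k)-f(k-1).$$
For {\it every} $k\le n$, equality holds for a $k\times k$ all-$1$ block followed by an identity block.
\item Let $n\ge3$, and let $B$ be an $(n-1)\times n$ matrix with rows $b_i$ and maximal square submatrices $B_1,\dots,B_n$. Dualizing in one row, we find that
$$\big\|(\per B_j)_{j=1}^n\big\|_p\le\prod_i\|b_i\|_p$$
holds for all $B$ if and only if $p\le(n-2)\log n/\log(n-1)!$.
\end{itemize}

\subsection{Outside the admissible region}
The natural analogue of the conjecture above is that $U(q)=V(q)$ for all exponents in $[1,2]$. Theorem~\ref{main} proves this when $V(q)=1$. The next theorem proves it when $V(q)$ is large.

\begin{theorem}\label{value}
There is an absolute constant $C$ such that, for all $n$ and all $q\in[1/2,1]^n$,
$$V(q)\le U(q)\le\max\{C,V(q)\}.$$
\end{theorem}

We do not prove $U(q)=V(q)$ throughout the remaining range $1<V(q)<C$, although we expect it to hold. Our $C$ is very large. The proof shows that a counterexample of least dimension would have $n\le20000$.

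\subsection{A generalization of Minc's conjecture}
Bregman \cite{Breg} proved that a zero-one matrix with row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. Samorodnitsky proposed two extensions to nonnegative matrices. The first \cite[Conjecture 1.6]{Sam} uses an Orlicz norm built from the Gamma function. It is treated in the recent preprint \cite{RO} by the entropy method with a random order of the rows. We prove the second \cite[Conjecture 1.7]{Sam}.

\begin{theorem}\label{minc}
If the $i$-th row of a nonnegative matrix $A$ has at most $r_i$ nonzero entries, where $2\le r_i\le n$, then
$$\per(A)\le\prod_{i=1}^n\|a_i\|_{p_c(r_i)}.$$
\end{theorem}

This contains both Bregman's bound and the bound of Bristiel and Caputo. It follows quickly by combining two known inequalities, from \cite{AR} and \cite{BC}. We have not seen the consequence stated, but we claim no novelty for its ingredients.

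\medskip
We close with a comment on the proofs. As in \cite{Breg,Sam}, we compare an extremal matrix with its minors, and as in \cite{CLL} we use convexity in the exponents. The arguments of \cite{Sam,BC} average over all the minors. The new step in Theorem~\ref{main} is to use a single minor, the one at the largest entry of an associated doubly stochastic matrix. That entry also bounds the cost of changing the exponents of the other rows, which is what lets the induction close. The passage between norms and entropy is the standard duality (see \cite{CC}). Theorems~\ref{value} and~\ref{minc} use Radhakrishnan's random order \cite{Rad}, in the weighted form due to Anari and Rezaei \cite{AR}.

\section{A recursive bound on $U(q)$}
Let $q_{-i}$ be $q$ without its $i$-th coordinate, and let $A[i,j]$ be $A$ without row $i$ and column $j$. Call $A\ge0$ {\it extremal} if $\|a_i\|_{1/q_i}=1$ for all $i$ and $\per(A)=U(q)$. Extremal matrices exist by compactness.

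\begin{lemma}\label{convex}
The function $U$ is symmetric and convex on $[0,1]^n$. If $q_n=1$, then $U(q)\le U(q_{-n})$.
\end{lemma}
\begin{proof}
Symmetry is clear. Next, $U(q)$ is the supremum of $\per(\lambda_{ij}^{q_i})$ over row-stochastic matrices $\lambda$ with positive entries. Each of these permanents is a sum of exponentials of linear functions of $q$, so $U$ is convex. The last claim follows by expanding along the last row.
\end{proof}

\begin{proposition}\label{rec}
Let $n\ge2$ and $q\in(0,1]^n$. Let $A$ be extremal, and put $\lambda_{ij}=a_{ij}^{1/q_i}$. Then
\begin{equation}\label{stat}
a_{ij}\per(A[i,j])=U(q)\lambda_{ij}\qquad\mbox{for all }i,j,
\end{equation}
and $\lambda$ is doubly stochastic.

Let $M$ be the largest entry of $\lambda$, let $y$ be a column of $\lambda$, and suppose $y_i>0$. Then for every $q'=(q'_k)_{k\ne i}\in(0,1]^{n-1}$,
\begin{equation}\label{step}
U(q)\,y_i^{1-q_i}\le U(q')\prod_{k\ne i}c_k,\qquad
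c_k=\begin{cases}(1-y_k)^{q'_k}M^{q_k-q'_k},& q'_k\le q_k,\\
(1-y_k)^{q_k}(n-1)^{q'_k-q_k},& q'_k>q_k.\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Vary the positive entries of row $i$. Lagrange multipliers give $a_{ij}\per(A[i,j])=\mu_i\lambda_{ij}$ for some $\mu_i$, and this holds trivially at the zero entries. Summing over $j$ gives $\mu_i=U(q)$. Summing (\ref{stat}) over $i$ then shows that the columns of $\lambda$ sum to $1$.

If $y$ is column $j$, the left side of (\ref{step}) equals $\per(A[i,j])$. So it suffices to show that row $k$ of this minor has $l_{1/q'_k}$ norm at most $c_k$. This norm is
$$\Big(\sum_{h\ne j}\lambda_{kh}^{q_k/q'_k}\Big)^{q'_k},\qquad\mbox{where }\sum_{h\ne j}\lambda_{kh}=1-y_k.$$
For $q'_k\le q_k$ use $\lambda_{kh}^{q_k/q'_k}\le M^{q_k/q'_k-1}\lambda_{kh}$. For $q'_k>q_k$ use H\"older's inequality.
\end{proof}

Define
$$\ell(y)=-\log(1-y),\qquad \eps_k=1-f(k)+f(k-1)\quad(k\ge3).$$
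From $k!=k\,(k-1)!$ we get
\begin{equation}\label{id}
\eps_k\log k=f(k-1)\,\ell(1/k).
\end{equation}
We will mostly apply (\ref{step}) when $y_i=M$, $q'\le q_{-i}$, $U(q')=1$, and the coordinates of $q$ and $q'$ sum to $f(n)$ and $f(n-1)$ respectively. It then reads
\begin{equation}\label{key}
\log U(q)\le\eps_n\log\frac1M-\sum_{k\ne i}q'_k\,\ell(y_k).
\end{equation}

\section{Proofs of the main results}
We need three elementary facts: Lemma~\ref{eps} and Propositions~\ref{col} and~\ref{star}. They are proved in the Appendix.

\begin{lemma}\label{eps}
The sequence $\eps_3,\eps_4,\dots$ is positive and strictly decreasing.
\end{lemma}

For $n\ge3$ put
$$t_n=1-\frac{f(n)-1}{n-2}=\frac{\eps_3+\dots+\eps_n}{n-2},\qquad v^{(n)}=(t_n,1-t_n,\dots,1-t_n)\in\mathbb R^n.$$
By the lemma, $t_n$ is strictly decreasing. The first values, with error at most $10^{-6}$, are
$$\begin{array}{c|cccc}
k&3&4&5&6\\\hline
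f(k)&1.630930&2.292481&2.974636&3.671950\\
\eps_k&0.369070&0.338449&0.317845&0.302686\\
t_k&0.369070&0.353759&0.341788&0.332012
\end{array}$$

For $3\le k\le n$, the $k$ smallest coordinates of $v^{(n)}$ sum to $1+(k-2)(1-t_n)\ge f(k)$, with equality for $k=n$. Hence $v^{(n)}$ is admissible, and so is the average $(f(n)/n,\dots,f(n)/n)$ of its rearrangements. The vector $(\frac12,\frac12,1-\eps_3,\dots,1-\eps_n)$ is nondecreasing with partial sums $f(k)$, so it is admissible too. These are the three examples of the Introduction.

\begin{proposition}\label{col}
Let $n\ge4$, and let $q'\in[0,1]^{n-1}$ be admissible with sum $f(n-1)$. If $0\le y_1,\dots,y_{n-1}\le M$ and $M+\sum_k y_k=1$, then
$$\sum_kq'_k\,\ell(y_k)\ge\eps_n\log\frac1M.$$
\end{proposition}

\begin{proposition}\label{star}
Let $n\ge4$, $m=n-2$, $t=t_n$, $t'=t_{n-1}$ and $d=t'-t$. Put
$$G(M,w)=t\log\Big(1+\frac wM\Big)+d\log\big((m+1)M^m\big)-(1-t')\,m\,\ell\Big(\frac wm\Big).$$
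Then $G(M,w)\le0$ whenever $1/n\le M\le0.55$ and $\max\{0,1-2M\}\le w\le1$.
\end{proposition}

The admissible vectors form a polytope $K_n$. Call a set $S$ with $|S|\ge2$ {\it tight} if $q(S)=f(|S|)$.

\begin{lemma}\label{vert}
Let $n\ge3$, and let $q$ be a vertex of $K_n$ with $q_1\le\dots\le q_n<1$. Then either $q=v^{(n)}$, or $n\ge4$ and both $[n-1]$ and $[n]$ are tight.
\end{lemma}
\begin{proof}
We have $q_1\ge1-q_2>0$, so $q$ is determined by the equations of its tight sets. If $n=3$, three of the four sets are tight. They cannot be the three pairs, since $f(3)>3/2$. Hence $q=v^{(3)}$.

Let $n\ge4$. Suppose $S$ is tight and has size $k$, where $3\le k<n$. For $i\in S$ and $j\notin S$, the constraints for $S\setminus\{i\}$ and $S\cup\{j\}$ give
$$q_i\le1-\eps_k<1-\eps_{k+1}\le q_j.$$
Thus $S=[k]$ and $q_k<q_{k+1}$.

If $q_1+q_{n-1}>1$, the only sets meeting $\{n-1,n\}$ that can be tight are $[n-1]$ and $[n]$. Both are needed to determine $q_{n-1}$ and $q_n$.

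If $q_1+q_{n-1}=1$, then $q_2=\dots=q_{n-1}=1-q_1$, and $q_1<1/2$ because $f(3)>3/2$. The candidates for tight sets are the pairs $\{1,j\}$ with $2\le j<n$, the set $[n]$, and one further set. This set is $\{1,n\}$ if $q_n=q_{n-1}$, and $[n-1]$ if $q_n>q_{n-1}$. There are only $n$ candidates, so all are tight. This gives the two alternatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (2). Given $\sigma$, put $\lambda_{ij}=\Pr(\sigma(i)=j)$ and $a_{ij}=\lambda_{ij}^{q_i}$. The rows of $A$ are unit vectors, so Jensen's inequality gives
$$0\ge\log\per(A)\ge H(\sigma)+\E\log\prod_ia_{i\sigma(i)}=H(\sigma)-\sum_iq_iH(\sigma(i)).$$
This is (3). Applying (3) to a uniformly random permutation of $S$ that fixes all other points gives (1).

We prove that (1) implies (2) by induction on $n$. For $n=2$ this is H\"older's inequality. Let $n\ge3$. By Lemma~\ref{convex} and the induction hypothesis, we may assume that $q$ is as in Lemma~\ref{vert}. Take $\lambda$ and $M$ from Proposition~\ref{rec}. Every $q'$ used below is admissible, so $U(q')=1$.

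\smallskip\noindent{\it The case $n=3$.}
Here $q=(t,1-t,1-t)$ with $t=t_3$, and $t\log2=(1-t)\log\frac32$. Choose a column $y$ of $\lambda$ with $y_1\le1/3$. By symmetry assume $y_2\ge y_3$, and write $w=y_3$. Then (\ref{step}), with $i=2$ and $q'=q_{-2}$, gives
$$\log U(q)\le t\log(1+w/y_2)-(1-t)\ell(w).$$
If $w\ge1/3$, this is at most $t\log2-(1-t)\log\frac32=0$. If $w\le1/3$, then $y_2\ge2/3-w$, so it is at most $t\ell(3w/2)-(1-t)\ell(w)$. The last function is convex, since $9t/4>1-t$, and it vanishes at $w=0$ and $w=1/3$. Hence $U(q)\le1$.

\smallskip\noindent{\it The case $n\ge4$.}
Choose a column $y$ and a row $i$ with $y_i=M$. Note that $M\ge1/n$.

If $[n-1]$ and $[n]$ are tight, put $q'_k=q_k$ for $k<i$ and $q'_k=q_{k-1}$ for $k>i$. If $q=v^{(n)}$ and $i=1$, put $q'=v^{(n-1)}$. In both situations (\ref{key}) applies, and Proposition~\ref{col} gives $U(q)\le1$.

There remains $q=v^{(n)}$ with $i\ne1$. Use the notation of Proposition~\ref{star}, and let $w=\sum_{k\ne1,i}y_k$. Then $1-y_1=M+w$, and $w\ge1-2M$ because $y_1\le M$. By convexity,
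$$\sum_{k\ne1,i}\ell(y_k)\ge m\,\ell(w/m)\ge w.$$
If $M\ge0.55$, apply (\ref{step}) with $q'=q_{-i}$:
$$\log U(q)\le t\log(1+w/M)-(1-t)w\le\Big(\frac{t_4}{0.55}-1+t_4\Big)w\le0.$$
If $M\le0.55$, apply (\ref{step}) with $q'_1=t'$ and $q'_k=1-t'$ for $k\ne1,i$. This raises the first exponent by $d$ and lowers the other $m$ by $d$. It gives $\log U(q)\le G(M,w)\le0$.
\end{proof}

We turn to Theorems~\ref{minc} and~\ref{value}. Let $y\in\mathbb R^r$ be a probability vector. Order its coordinates uniformly at random, and let $T_j$ consist of $j$ and the coordinates after it. A given $k$-set containing $j$ equals $T_j$ with probability $1/\big(k\binom rk\big)$. Define
\begin{equation}\label{F}
F(y)=\sum_jy_j\,\E\log\frac{y(T_j)}{y_j}
=\sum_{k=1}^r\frac1k\,\E_{|T|=k}\sum_{j\in T}y_j\log\frac{y(T)}{y_j},
\end{equation}
where $\E_{|T|=k}$ is the average over $k$-subsets and terms with $y_j=0$ are omitted. The first expression shows that deleting zero coordinates does not change $F$.

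\begin{lemma}[Anari and Rezaei \cite{AR}]\label{AR}
If $\sigma$ is a random permutation and $\lambda_i$ is the distribution of $\sigma(i)$, then $H(\sigma)\le\sum_iF(\lambda_i)$.
\end{lemma}
\begin{proof}
Reveal the values of $\sigma$ in a fixed order of the rows. Let $R_i$ be the set of columns still unused when row $i$ is reached. Compare the conditional distribution of $\sigma(i)$ with the normalized restriction of $\lambda_i$ to $R_i$. Nonnegativity of relative entropy and the chain rule give
$$H(\sigma)\le\sum_i\E\log\frac{\lambda_i(R_i)}{\lambda_{i\sigma(i)}}.$$
Now average over all orders of the rows. For each $\sigma$ the induced order of the columns is uniform, and $R_i=T_{\sigma(i)}$.
\end{proof}

We also use the one-particle inequality of Bristiel and Caputo \cite[Theorem 1.1]{BC}. In terms of Shannon entropy it says that, for a probability vector $y\in\mathbb R^r$ and $2\le k\le r$,
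$$\E_{|T|=k}\sum_{j\in T}y_j\log\frac{y(T)}{y_j}\le\frac{k\log k}{r\log r}\,H(y).$$
Substituting in (\ref{F}), we obtain
\begin{equation}\label{FH}
F(y)\le\frac{f(r)}r\,H(y)\qquad\mbox{if $y$ has at most $r$ nonzero coordinates.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{minc}]
Assume $\per(A)>0$. Choose $\sigma$ with probability proportional to $\prod_ia_{i\sigma(i)}$, and put $\lambda_{ij}=\Pr(\sigma(i)=j)$. Then
\begin{equation}\label{gibbs}
\log\per(A)=H(\sigma)+\sum_{i,j}\lambda_{ij}\log a_{ij}.
\end{equation}
The vector $\lambda_i$ has at most $r_i$ nonzero coordinates. Let $p_i=p_c(r_i)=r_i/f(r_i)$. By Lemma~\ref{AR}, (\ref{FH}) and Jensen's inequality,
$$\log\per(A)\le\sum_i\frac1{p_i}\sum_j\lambda_{ij}\log\frac{a_{ij}^{p_i}}{\lambda_{ij}}\le\sum_i\log\|a_i\|_{p_i}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{value}]
Let $N=20000$ and $C=\max_{n\le N}n!/n^{n/2}$. For $n\le N$ we have $U(q)\le U(\frac12,\dots,\frac12)\le C$ by Corollary~\ref{J}. Also $V(q_{-i})\le V(q)$. By induction, it is therefore enough to show that
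$$n>N\ \mbox{ and }\ U(q)>\max_iU(q_{-i})\quad\mbox{imply}\quad U(q)\le n!/n^{q([n])}.$$

Take $A$ and $\lambda$ from Proposition~\ref{rec}. By (\ref{stat}), $\lambda$ is also the matrix of marginals in (\ref{gibbs}). Lemma~\ref{AR} then gives
$$\log U(q)\le\sum_i\big(F(\lambda_i)-q_iH(\lambda_i)\big).$$
Let $u$ be the uniform vector, so that $F(u)=\frac1n\log n!$. Fix $i$, and put $y=\lambda_i$, $\eta=1-q_i$ and $D=\log n-H(y)$. It suffices to prove
\begin{equation}\label{goal}
F(y)\le F(u)-(1-\eta)D.
\end{equation}
If $\eta\ge1/\log n$, this follows from (\ref{FH}), because $f(n)/n\ge1-1/\log n$. So assume $\eta<1/\log n$.

First we show that $y$ has no large coordinate. Apply (\ref{step}) with $q'=q_{-i}$ to a positive entry $z$ of row $i$. The other entries in its column sum to $1-z$, and all $q_k\ge1/2$. Hence $z^\eta<e^{-(1-z)/2}$. Thus $z<1$ and
$$\frac{\log(1/z)}{1-z}>\frac1{2\eta}.$$
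The left side is decreasing in $z$ and is at most $1+\log(1/z)$. Since some entry is at least $1/n$, we conclude that
\begin{equation}\label{diffuse}
\eta>\frac{n-1}{2n\log n},\qquad\max_jy_j<\frac e{\sqrt n}.
\end{equation}

Let $\chi=\|y-u\|_2^2$. For a random $k$-set $T$, the variable $Y_k=y(T)$ has mean $k/n$ and variance $\frac{k(n-k)}{n(n-1)}\chi$. By (\ref{F}),
$$F(y)=H(y)+\sum_{k=1}^n\frac1k\,\E[Y_k\log Y_k].$$
The bound $\log x\le x-1$ gives $\E[Y\log Y]\le\E Y\log\E Y+{\rm Var}(Y)/\E Y$. Therefore
$$F(y)-F(u)\le-D+\chi\sum_{k=1}^n\frac{n-k}{k(n-1)}\le-D+\frac{n\log n}{n-1}\,\chi.$$

Put $\psi(x)=x\log x-x+1$, so that $D=\frac1n\sum_j\psi(ny_j)$. The ratio $\psi(x)/(x-1)^2=\int_0^1\frac{1-s}{1+s(x-1)}\,ds$ is decreasing. So for $0\le x\le K=e\sqrt n$ we have $(x-1)^2\le\frac K{\log K-1}\psi(x)$. By (\ref{diffuse}), it follows that $\chi\le\frac{2e}{\sqrt n\log n}D$. Finally, for $n>N$,
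$$\frac{n\log n}{n-1}\,\chi\le\frac{2e\sqrt n}{n-1}\,D\le\frac{n-1}{2n\log n}\,D\le\eta D.$$
This proves (\ref{goal}).
\end{proof}

\section{Appendix: Proofs of the scalar inequalities}
For $s\ge3$ put $g_s=f(s-1)/s$ and $\xi_s=(g_s-\frac1{18})/\log s$.

\begin{lemma}\label{xi}
We have $\xi_4>\xi_5>\xi_6>\cdots$ and $\xi_3>\xi_5$.
\end{lemma}
\begin{proof}
To four decimals, $\xi_3,\dots,\xi_6$ are $0.2528$, $0.2540$, $0.2504$, $0.2457$. Let $s\ge6$ and $L=\log s$. Since $(s+1)(g_{s+1}-g_s)=1-\eps_s-g_s$, the inequality $\xi_s>\xi_{s+1}$ is equivalent to
$$\Big(g_s-\frac1{18}\Big)(s+1)\log\Big(1+\frac1s\Big)>(1-\eps_s-g_s)L.$$
Now $(s+1)\log(1+1/s)>1$, and $\eps_sL>g_s$ by (\ref{id}). So it suffices to prove $(1-g_s)(L+2)\le35/18$, which also ensures $g_s>1/18$.

Stirling's formula gives $\log(s-1)!\ge(s-\frac12)L-s+0.91$. Also $s\log(s-1)\le sL-1$. Hence
$$1-g_s\le\frac{s+L/2-1.91}{sL-1},$$
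and it is enough to check that
$$\tfrac{17}{18}sL-2s-\tfrac12L^2+0.91L+1.87\ge0.$$
At $s=6$ the left side exceeds $0.04$. Its derivative $\frac{17}{18}(L+1)-2-(L-0.91)/s$ is positive for $s\ge6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{eps}]
By (\ref{id}), $\eps_s=s\,\ell(1/s)\cdot\big(\xi_s+\frac1{18\log s}\big)$. Both factors are positive, and both decrease strictly for $s\ge4$. The table gives $\eps_3>\eps_4$.
\end{proof}

Below we use the power series estimate
\begin{equation}\label{ser}
\log\frac{1+w}{1-w}\le2w+\frac{2w^3}{3(1-w^2)}\le2w+\frac34w^3\qquad(0\le w\le1/3).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{star}]
{\it Step 1: the line $w=1-2M$.} Let $E(s)=G(1/s,1-2/s)$. We show that $E\le0$ on $[2,n]$. The definition of $t_n$ gives $\eps_n=t'-dm$ and $t'+m(1-t')=f(n-1)$. Hence, by (\ref{id}),
$$E(n)=\eps_n\log n-f(n-1)\ell(1/n)=0,\qquad E(2)=d\log\frac{m+1}{2^m}<0.$$
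The derivative is
$$E'(s)=\frac t{s-1}+\frac{(1-t')m(m-1)}{(m-1)s+2}-\frac{(1-t)m}s.$$
For $s>1$ it has the sign of a polynomial of degree at most two which is positive at $s=1$. If $E'(s_0)<0$, this polynomial has a root in $(1,s_0)$, so it changes sign at most once beyond $s_0$. Consequently
\begin{equation}\label{ends}
E'(s_0)<0\quad\mbox{implies}\quad E\le\max\{E(s_0),0\}\ \mbox{ on }[s_0,n].
\end{equation}

For $n\ge6$ we have $t<1/3$, so $E'(2)=t-\frac12(1-t)-\frac12d(m-1)<0$. Then (\ref{ends}) applies with $s_0=2$.

For $n=4,5$ the table gives $E'(3)<-0.001$. So it remains to treat $s\in[2,3]$, that is, $w=1-2/s\in[0,1/3]$. There
$$E=d\log\frac{m+1}{2^m}+t\log\frac{1+w}{1-w}-dm\,\ell(w)-(1-t')m\,\ell(w/m).$$
Use (\ref{ser}) and $\ell(x)\ge x+x^2/2+x^3/3$. For $n=5$ this gives
$$E\le-0.008+0.002w-0.12w^2+0.23w^3<0.$$
For $n=4$ it gives
\begin{align*}
E&\le-0.0044+0.046w-0.173w^2+0.203w^3\\
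&=-(w-0.2)^2(0.0918-0.203w)-(0.000728-0.00116w)<0.
\end{align*}

{\it Step 2: $M\le1/3$.} For $w\ge1-2M$ we have $M+w\ge2/3$. Hence $\partial G/\partial w\le\frac32t-(1-t')<0$, and $G(M,w)\le E(1/M)\le0$.

{\it Step 3: $M=0.55$.} Here $(m+1)M^m\le0.9075$. If $n\ge5$, then $t/M<1-t'$, so $G\le(t/M-1+t')w\le0$. If $n=4$, put $\rho=t/(M(1-t'))$, so that $1<\rho<1.02$. Maximizing over $w$,
$$t\log(1+w/M)-(1-t')w\le t(\log\rho-1+1/\rho)\le t(\rho-1)^2<0.0002.$$
Since $d\log0.9075<-0.001$, again $G\le0$.

{\it Step 4: $1/3\le M\le0.55$.} Fix $w$. The derivative
$$\frac{\partial G}{\partial M}=\frac{dmM-(t-dm)w}{M(M+w)}$$
can only change sign from negative to positive. So the maximum of $G$ over $\max\{1/3,(1-w)/2\}\le M\le0.55$ is at an endpoint. The endpoints are covered by Steps 1--3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{col}]
Write $\eps=\eps_n$, and note that $M\ge1/n$. Admissibility gives $q'_k\le f(n-1)-f(n-2)=1-\eps_{n-1}$ for every $k$. The constraints on pairs then give $q'_k\ge\eps_{n-1}>\eps$.

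\smallskip\noindent{\it Case 1: $n=4$.}
The possible vectors $q'$ form a triangle whose vertices are the rearrangements of $v^{(3)}$. The claim is linear in $q'$, so we may take $q'=(t',1-t',1-t')$, in the notation of Proposition~\ref{star}. Put $w=y_2+y_3$. Then $1-y_1=M+w$ and $1-2M\le w\le2M$. By convexity,
$$\eps\log\frac1M-\sum_kq'_k\ell(y_k)\le R:=\eps\log\frac1M+t'\log(M+w)-2(1-t')\ell(w/2).$$
Since $\eps=t'-2d$, we have $R=G(M,w)-d\log\frac{3M}{M+w}\le G(M,w)$. This settles $M\le0.55$. For $M\ge0.55$ we use $t'>\eps$ to get
$$R\le\eps\log(1+w/M)-(1-t')w\le(\eps/0.55-1+t')w\le0.$$

\noindent{\it Case 2: $n\ge5$ and $M\ge1/3$.}
Relabel so that $y_1\ge y_2\ge\cdots$, and put $w=\sum_{k\ge2}y_k$. Any $j$ coordinates of $q'$ sum to at least $\eps+0.65(j-1)$. For $j=1$ this was shown above. For $j=2,3$ it follows from $\eps<0.318$, and all later increments of $f$ exceed $0.66$. Summation by parts gives
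$$\sum_kq'_k\ell(y_k)\ge\eps\,\ell(y_1)+0.65\sum_{k\ge2}\ell(y_k).$$
Since $\log(1/M)=\ell(y_1)+\log(1+w/M)$, it remains to prove
\begin{equation}\label{left}
0.65\sum_{k\ge2}\ell(y_k)\ge\eps\log(1+w/M).
\end{equation}
We have $M\ge\max\{1/3,(1-w)/2\}$. Use (\ref{ser}) for $w\le1/3$, and $\log(1+3w)\le3w\log2$ for $w\ge1/3$. In both ranges,
$$\log(1+w/M)\le w\cdot\min\{2+w/4,\ 2.084\}.$$
For $n\ge6$, (\ref{left}) follows from $\ell(y)\ge y$ and $2.084\,\eps_6<0.65$. For $n=5$, its left side is at least $0.65\cdot3\ell(w/3)\ge0.65(w+w^2/6)$, and its right side is at most $0.318(2w+w^2/4)$. So (\ref{left}) holds in this case too.

\smallskip\noindent{\it Case 3: $n\ge5$ and $M\le1/3$.}
Put $\beta=g_n\big(1-(n-1)\ell(1/n)\big)$. Bounding $\ell$ from below by its tangent at $1/n$ gives
$$\sum_kq'_k\ell(y_k)\ge\frac n{n-1}\Big(\sum_kq'_ky_k-\beta\Big).$$
Let $Q(M)$ be the minimum of $\sum_kq'_ky_k$ over the allowed $y$. It is attained by filling the coordinates up to level $M$ in increasing order of $q'_k$. Hence $Q$ is affine on each interval $[\frac1{s+1},\frac1s]$, and admissibility gives $Q(1/s)\ge f(s-1)/s=g_s$ for $3\le s\le n$.

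We must show $Q(M)-\beta\ge\frac{n-1}n\eps\log(1/M)$. The right side is convex in $M$, so it suffices to check the points $M=1/s$. By (\ref{id}), $\frac{n-1}n\eps=(g_n-\beta)/\log n$. Thus we need only
$$\frac{g_s-\beta}{\log s}\ge\frac{g_n-\beta}{\log n}\qquad(3\le s\le n).$$
The left side equals $\xi_s+(\frac1{18}-\beta)/\log s$. So this follows from Lemma~\ref{xi}, provided $\beta\le1/18$.

Since $\ell(1/n)\ge2/(2n-1)$, we have $\beta\le g_n/(2n-1)$. For $n=5,6$ the table gives $g_n<1/2$. For $n\ge7$ we use $g_n\le(n-2)/n$. In both cases $\beta\le1/18$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AR} N. Anari and A. Rezaei, {\it A tight analysis of Bethe approximation for permanent}, SIAM J. Comput. 54 (2025), FOCS19-81--FOCS19-101; arXiv:1811.02933.

\bibitem{Breg} L. M. Bregman, {\it Some properties of nonnegative matrices and their permanents}, Soviet Math. Dokl. 14 (1973), 945--949.

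\bibitem{BC} A. Bristiel and P. Caputo, {\it Entropy inequalities for random walks and permutations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024); arXiv:2109.06009.

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, {\it Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. 19 (2009), 373--405.

\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss, {\it An inequality of Hadamard type for permanents}, Methods Appl. Anal. 13 (2006), 1--18.

\bibitem{Rad} J. Radhakrishnan, {\it An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A 77 (1997), 161--164.

\bibitem{RO} {\it Random-order entropy bounds for permanents and two conjectures of Gurvits and Samorodnitsky}, preprint, arXiv:2612.40351.

\bibitem{Sam} A. Samorodnitsky, {\it An upper bound for permanents of nonnegative matrices}, J. Combin. Theory Ser. A 115 (2008), 279--292; arXiv:math/0605147. Statement numbers refer to the arXiv version.
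\end{thebibliography}
\end{document}
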